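\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\cG{\mathscr{G}}\def\cH{\mathscr{H}}\def\cM{\mathscr{M}}\def\cS{\mathscr{S}}
\def\1{\mathbf{1}}\def\eps{\varepsilon}\def\sfm{\mathsf{m}}\def\d{\mathrm{d}}

\title{Regular variation of generalized Ornstein--Uhlenbeck processes in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Langevin-type equations and affine recursions whose coefficients are modulated by a process that need not be Markovian, mixing or stationary. We assume that, given this process, the multiplicative coefficient retains some independent nonlattice noise. Under moment and nondegeneracy conditions, the solution then has a regularly varying tail of index $-\kappa$ as soon as the scaled cumulant generating function of the products exists and changes sign at $\kappa$. The proof uses no renewal theory. It rests on an implicit ratio limit theorem, by which logarithmic tail asymptotics are equivalent to regular variation. The result extends to matrix recursions with a scalar noise factor and to ruin probabilities. For persistent environments we also determine the slowly varying factor, which in general is not asymptotically constant.
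\end{abstract}

\section{Introduction}

The Langevin-type equation
\begin{equation}\label{sde}
\d V_t=V_{t-}\,\d U_t+\d L_t,
\end{equation}
driven by a bivariate L\'evy process with $\Delta U>-1$, defines the \emph{generalized Ornstein--Uhlenbeck (GOU) process}; see \cite{LM}. It serves as a model for interest rates, for volatility and for the capital of an insurer who invests, and in each case one wants to know how large its extremes are. Discretization turns its stationary law into that of a \emph{perpetuity}
\begin{equation}\label{perp}
R=\sum_{n\ge1}A_1\cdots A_{n-1}B_n .
\end{equation}
For i.i.d.\ coefficients, Kesten \cite{Kes} and Goldie \cite{Gol} proved under mild conditions that $\P[|R|>t]\sim Ct^{-\kappa}$, where $\E|A_1|^\kappa=1$.

Since economic conditions persist, much work has gone into removing the independence. De Saporta \cite{Sap} treated finite Markov chains, and de Saporta and Yao \cite{SY} linear diffusions with Markov switching. Roitershtein \cite{Roi} allowed quasi-compact chains on general spaces with bounded coefficients, and Collamore \cite{Col} Harris chains with unbounded ones. Recently Alsmeyer and Behme \cite{AB} obtained Pareto tails for the Markov-modulated GOU processes of \cite{BS}, which have jumps and finitely many regimes. In all these results $\kappa$ is the positive zero of
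\begin{equation}\label{Lam}
\Lambda(\theta)=\lim_{n\to\infty}\frac1n\log\E|A_1\cdots A_n|^\theta .
\end{equation}

Formula \eqref{Lam} makes sense without any Markov structure. The proofs do not, because they use a Markov renewal theorem or regeneration. For general dependence, and apart from special models such as suprema of Gaussian processes \cite{Deb}, the results known to us are logarithmic. They have the form
\begin{equation}\label{logidx}
\lim_{t\to\infty}\frac{\log\P[Y>t]}{\log t}=-\kappa ;
\end{equation}
see Glynn and Whitt \cite{GW} for $Y=\sup_nA_1\cdots A_n$ and Nyrhinen \cite{Nyr} for ruin probabilities. We then say that $Y$ has \emph{logarithmic index} $\kappa$. Extreme value theory needs the much finer property
\begin{equation}\label{rv}
\lim_{t\to\infty}\frac{\P[Y>\lambda t]}{\P[Y>t]}=\lambda^{-\kappa}\qquad\text{for all }\lambda>0,
\end{equation}
for which we write $Y\in RV(\kappa)$. This is the condition for $Y$ to be attracted to a Fr\'echet law. Relation \eqref{logidx} alone does not even make the ratio in \eqref{rv} converge.

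We show that for modulated models the gap between \eqref{logidx} and \eqref{rv} closes by itself. If the coefficients keep some independent nonlattice noise once the environment is fixed, then the two properties are equivalent, whatever the law of the environment (Theorem \ref{thm:ratio}). Consequently, all that regular variation requires of the dependence structure is the existence of the limit \eqref{Lam}. This is Theorem \ref{thm:gou} in continuous time and Theorem \ref{thm:rec} in discrete time. The environment may be a Gibbs measure at a phase transition, a switching process with heavy-tailed sojourn times, a fractional Brownian motion, or a single frozen path. In this generality the tail need not be asymptotic to $Ct^{-\kappa}$. Theorem \ref{thm:exact} computes the correction for persistent environments. (Corrections in the i.i.d.\ case, caused by borderline moments, were found by Kevei \cite{Kev1}.)

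The idea is as follows. On the event $\{R>t\}$ the first $\eps\log t$ additive terms are negligible. So $R$ is essentially a product of $\eps\log t$ independent factors and a remainder about which nothing is known. After an exponential change of measure, the law of the logarithm of this product is almost invariant under any fixed shift. The additive error is exponentially small in the number of factors, hence a negative power of $t$, and \eqref{logidx} is just precise enough to absorb it. The almost invariance (Lemma \ref{lem:flip}) is a version, for summands with different laws, of the estimates behind the ratio limit theorems of Chung and Erd\H os \cite{CE}, Kingman and Orey \cite{KO} and Stone \cite{Sto}. We prove it by combining the counting argument of Neveu \cite{Nev} with an extraction of fair coins in the manner of Mineka \cite{Min}. The new point is its use to pass from \eqref{logidx} to \eqref{rv}.

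For Markovian environments, the papers cited above give an asymptotic constant, and several need fewer moments or a weaker nonlattice condition than we do. We do not improve on them in these respects.

\section{Main results}\label{sec:main}

This section treats continuous time. The proof of Theorem \ref{thm:gou} uses the discrete-time results of Section \ref{sec:disc} and is given in Section \ref{sec:gou}.

\emph{Setup.} Let $\cS$ be a finite set of regimes, and let $(\zeta^{(j)},\eta^{(j)})$, $j\in\cS$, be independent bivariate L\'evy processes indexed by $\R$. The \emph{environment} is a c\`adl\`ag process $(J_t,\zeta^\circ_t,\eta^\circ_t)_{t\in\R}$ in $\cS\times\R^2$, independent of these L\'evy processes, with $\eta^\circ$ locally of finite variation. Its law is otherwise arbitrary. Define $(\zeta,\eta)$ by $\zeta_0=\eta_0=0$ and
$$
\d(\zeta_t,\eta_t)=\d(\zeta^\circ_t,\eta^\circ_t)+\sum_{j\in\cS}\1_{\{J_{t-}=j\}}\,\d(\zeta^{(j)}_t,\eta^{(j)}_t).
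$$
The modulated GOU process started in the infinite past is $V_t=e^{-\zeta_t}\int_{(-\infty,t]}e^{\zeta_{s-}}\,\d\eta_s$. We study
\begin{equation}\label{V0}
V_0=\lim_{n\to\infty}e^{\zeta_{-n}}\int_{(-n,0]}e^{\zeta_{s-}-\zeta_{-n}}\,\d\eta_s ,
\end{equation}
where the stochastic integral is taken conditionally on the environment. If $J$ and the increments of $(\zeta^\circ,\eta^\circ)$ are jointly stationary, then $V$ is stationary. If $J$ is a stationary Markov chain and $(\zeta^\circ,\eta^\circ)$ collects the jumps caused by its transitions, then $V$ is the stationary solution of \eqref{sde} studied in \cite{AB,BS}.

Put $\psi_j(\theta)=\log\E e^{-\theta\zeta^{(j)}_1}$. The analogue of \eqref{Lam} is
\begin{equation}\label{Lamc}
\Lambda(\theta)=\lim_{t\to\infty}\frac1t\log\E e^{\theta\zeta_{-t}}
=\lim_{t\to\infty}\frac1t\log\E\exp\Big(\theta(\zeta^\circ_{-t}-\zeta^\circ_0)+\int_{-t}^0\psi_{J_s}(\theta)\,\d s\Big).
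\end{equation}
A law on $\R$ is \emph{nonlattice} if it is not concentrated on any set $a+h\Z$. Let $\cS_0$ be the set of regimes $j$ for which $\zeta^{(j)}_1$ is nonlattice. This means that $\zeta^{(j)}$ has a Brownian part or that its L\'evy measure is not carried by any $h\Z$. Let $O_t$ be the time $J$ spends in $\cS_0$ during $[-t,0]$. Finally, let $\omega_n$ be the oscillation of $\zeta^\circ$, and $v_n$ the total variation of $\eta^\circ$, on $[-n,-n+1]$.

\begin{Theorem}\label{thm:gou}
Assume the following.
\begin{itemize}
\item[\textsf{(A1)}] The limit \eqref{Lamc} exists and is finite on an interval $(0,\theta_0)$. For some $\kappa\in(0,\theta_0)$ we have $\Lambda<0$ on $(0,\kappa)$ and $\Lambda(\kappa)=0$.
\item[\textsf{(A2)}] For some $p\ge2$ with $p>2\kappa$, $\E\big[e^{p|\zeta_1^{(j)}|}+|\eta_1^{(j)}|^p\big]<\infty$ for all $j$. The sequences $(e^{\omega_n})_{n\ge1}$ and $(v_n)_{n\ge1}$ are bounded in $L^r$ for every $r<\infty$.
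\item[\textsf{(A3)}] $\cS_0=\cS$ or, more generally, $\limsup_{t\to\infty}t^{-1}\log\E e^{\kappa\zeta_{-t}-O_t}<0$.
\item[\textsf{(A4)}] Either (i) $\eta^\circ$ is nondecreasing and each $\eta^{(j)}$ is a nonzero subordinator, or (ii) each $\eta^{(j)}$ has a nondeterministic L\'evy component $\chi^{(j)}$ independent of $(\zeta^{(j)},\eta^{(j)}-\chi^{(j)})$.
\end{itemize}
Then the limit \eqref{V0} exists a.s., and there is a slowly varying function $\ell$ such that
$$\P[|V_0|>x]=x^{-\kappa}\ell(x).$$
Moreover, each of $V_0$ and $-V_0$ belongs to $RV(\kappa)$ if and only if it has logarithmic index $\kappa$.
\end{Theorem}

\begin{Rem}
Let $\zeta^\circ=0$, and suppose that the fractions of time $J$ spends in the regimes during $[-t,0]$ satisfy a large deviation principle with rate function $I$. By Varadhan's lemma \cite[Thm.~4.3.1]{DZ},
$$\Lambda(\theta)=\max_{\pi}\Big(\sum_{j}\pi_j\psi_j(\theta)-I(\pi)\Big),$$
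where $\pi$ runs over the probability vectors on $\cS$. So the environment affects $\kappa$ only through $I$. This covers $J_t=\sigma_{\lfloor t\rfloor}$ for every stationary Gibbs measure $\sigma$ with a shift-invariant, absolutely summable interaction \cite[Ch.~15]{Geo}, including long-range Ising chains at low temperature. Three further cases show how the regimes contribute.

(a) If $J$ is an irreducible Markov chain with intensity matrix $Q$, then $\Lambda(\theta)$ is the Perron root of $Q+\mathrm{diag}[\psi_j(\theta)]$. By strict monotonicity of this root, \textsf{(A3)} holds whenever $\cS_0\neq\emptyset$.

(b) If $\P[J\equiv j\text{ on }[-t,0]]=e^{-o(t)}$ for each $j$, as is typical for heavy-tailed sojourn times, then $\Lambda=\max_j\psi_j$. The worst regime alone determines $\kappa$.

(c) Let $J$ be stationary and ergodic with marginal law $\pi$, and let $\pi(\cS_0)>0$. Almost every fixed path of $J$ is itself an environment, with $\Lambda=\sum_j\pi_j\psi_j$, and it satisfies \textsf{(A3)}. So if the other assumptions hold, the \emph{conditional} tail $\P[|V_0|>x\,|\,J]$ is a.s.\ regularly varying, with index given by the zero of the averaged exponent. To our knowledge this is new even for Markov chains.
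\end{Rem}

\begin{Rem}
Let $\zeta_t=\zeta^\circ_t+\sigma W_t$ with a Brownian motion $W$ and $\sigma>0$. Let $\zeta^\circ$ be any continuous Gaussian process with stationary increments such that $\E\zeta^\circ_t=\mu t$ with $\mu>0$ and $\mathrm{Var}(\zeta^\circ_t)/t\to\sigma_\circ^2\in[0,\infty)$. Then \textsf{(A1)} and \textsf{(A3)} hold with $\kappa=2\mu/(\sigma^2+\sigma_\circ^2)$, and Fernique's theorem gives the condition on $\omega_n$. Examples are an integrated stationary process with integrable covariance, and a drifted fractional Brownian motion with Hurst index below $1/2$.
\end{Rem}

\section{An implicit ratio limit theorem in an arbitrary environment}\label{sec:disc}

Call a set $\cM$ of laws on $\R$ \emph{$\theta$-admissible} if it is weakly compact, all its members are nonlattice, and $\sup_{\mu\in\cM}\int e^{\theta x}\mu(\d x)<\infty$. The next theorem takes the place of Goldie's implicit renewal theorem.

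\begin{Theorem}\label{thm:ratio}
Let $0<\kappa<\theta$, let $\cM$ be $\theta$-admissible, and let $Y$ be a real random variable. Suppose that for every $m\ge1$ there are a $\sigma$-field $\cG_m$, a real $\cG_m$-measurable $Y_m$, and random variables $X_{m,1},\dots,X_{m,m}$ that are conditionally independent given $\cG_m$ with conditional laws in $\cM$, such that
\begin{equation}\label{approx}
\E\big|Y-e^{X_{m,1}+\dots+X_{m,m}}\,Y_m\big|^\theta\le K^m
\end{equation}
for a constant $K$. Then $Y\in RV(\kappa)$ if and only if $Y$ has logarithmic index $\kappa$.
\end{Theorem}

Nothing is assumed about the laws of the $Y_m$, and the bound in \eqref{approx} is allowed to grow exponentially.

\emph{Setup.} The environment is now an arbitrary $\sigma$-field $\cG$. Given $\cG$, let the pairs $(a_n,B_n)\in(0,\infty)\times\R^d$, $n\ge1$, be independent. Let $A_n=a_nM_n$ with $\cG$-measurable $d\times d$ matrices $M_n$. For $d=1$ this is the usual notion of a modulated sequence, the signs of the $A_n$ being counted as part of the environment. Put
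$$\Pi_0=\mathrm{Id},\qquad\Pi_n=A_1\cdots A_n,\qquad R_n=\sum_{k=1}^n\Pi_{k-1}B_k,\qquad R=\lim_{n\to\infty}R_n .$$
We use the Euclidean norm $|\cdot|$ and its operator norm $\|\cdot\|$. A sequence of nonnegative $\cG$-measurable variables is \emph{tempered} if it is bounded in $L^r$ for every $r<\infty$.

Fix $\theta_0>0$, a $\theta_0$-admissible set $\cM$, and events $\Gamma_n\in\cG$ such that on $\Gamma_n$ the conditional law of $\log a_n$ belongs to $\cM$. We call the index $n$ \emph{active} if $\Gamma_n$ occurs, and write $N_n$ for the number of active indices in $\{1,\dots,n\}$.

\emph{Nondegeneracy.} We call $R$ \emph{nondegenerate} if there are $\delta_n\in(0,1]$, with $(1/\delta_n)$ tempered, such that
\begin{equation}\label{nd}
\P\big[\,|R|\ge\delta_n\|\Pi_n\|\;\big|\;\cG,\Pi_n\big]\ge\delta_n\qquad\text{a.s.\ for all }n .
\end{equation}
This holds if all coefficients have nonnegative entries and, with conditional probability at least $\delta_n$ given $\cG$, all entries of $B_{n+1}$ are at least $\delta_n$. Indeed, then $|R|\ge|\Pi_nB_{n+1}|$. It also holds if, given $(\cG,a_{n+1})$, the vector $B_{n+1}$ falls outside any given slab of width $2\delta_n$ with probability at least $\delta_n$. To see this, condition on everything except $B_{n+1}$ and consider $\langle u,R\rangle$ for a unit vector $u$ with $|\Pi_n^\top u|=\|\Pi_n\|$.

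\begin{Theorem}\label{thm:rec}
Assume the following.
\begin{itemize}
\item[\textsf{(B1)}] For $\theta\in(0,\theta_0)$, all $\E\|\Pi_n\|^\theta$ are finite and $\Lambda(\theta)=\lim_nn^{-1}\log\E\|\Pi_n\|^\theta$ exists in $\R$. For some $\kappa\in(0,\theta_0)$ we have $\Lambda<0$ on $(0,\kappa)$ and $\Lambda(\kappa)=0$.
\item[\textsf{(B2)}] The sequence $\beta_n=\E[|B_n|^{\theta_0}\,|\,\cG]$ is tempered.
\item[\textsf{(B3)}] All indices are active or, more generally, $\limsup_nn^{-1}\log\E\big[\|\Pi_n\|^\kappa e^{-N_n}\big]<0$.
\end{itemize}
Then the series defining $R$ converges absolutely a.s., and the following assertions hold.

(a) $\sup_n\|\Pi_n\|\in RV(\kappa)$. If $R$ is nondegenerate, then also $|R|\in RV(\kappa)$.

(b) For every unit vector $u$, each of $\langle u,R\rangle$ and $\sup_{n\ge0}\langle u,R_n\rangle$ belongs to $RV(\kappa)$ if and only if it has logarithmic index $\kappa$.

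(c) Let $d=1$ and $A_n>0$. Suppose that $\Lambda$ is differentiable at $\kappa$, and that $\P[B_n\ge b\,|\,\cG,A_n]\ge b$ a.s.\ for some $b>0$ and all $n$. Then $R\in RV(\kappa)$ and $\sup_nR_n\in RV(\kappa)$.
\end{Theorem}

\begin{Rem}
In (c), $\P[\sup_nR_n>t]$ is the ruin probability with initial capital $t$, discount factors $A_n$ and losses $B_n$, as in \cite{Col,Nyr}. For $S_n=\log\|\Pi_n\|$, part (a) says that
$$\P[\sup\nolimits_nS_n>x+y]\sim e^{-\kappa y}\,\P[\sup\nolimits_nS_n>x]\qquad\text{as }x\to\infty,$$
which sharpens the conclusion of \cite{GW} for the models considered here. For $d\ge2$ no irreducibility, positivity or invertibility is required of the $M_n$.
\end{Rem}

\begin{Rem}
The noise may be hidden. Let $(\log A_n)$ be stationary Gaussian with mean $-\mu<0$ and a spectral density $f$ that is bounded away from zero and continuous at $0$. In law, this sequence is the sum of an i.i.d.\ normal sequence and an independent Gaussian sequence, which we take as the environment. Hence $\sum_n\Pi_n\in RV(\kappa)$ with $\kappa=\mu/(\pi f(0))$. Some nonlattice condition is needed even for i.i.d.\ coefficients, since $t^\kappa\P[R>t]$ can otherwise be asymptotically periodic in $\log t$; see \cite{Kev2}.
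\end{Rem}

Our last theorem identifies the slowly varying factor when the environment can stay in its worst regime at subexponential cost. Let $(\xi_n)_{n\ge1}$ be an arbitrary random sequence in a finite set $\cS\ni0$. Given $\xi$, let the pairs $(A_n,B_n)\in(0,\infty)\times\R$ be independent with laws $F_{\xi_n}$. Put $\varphi_j(s)=\int a^s\,F_j(\d a,\d b)$ and assume that, for some $0<\kappa<\theta_0$,
\begin{equation}\label{worst}
\max_j\int(a^{\theta_0}+|b|^{\theta_0})\,F_j(\d a,\d b)<\infty,\qquad \varphi_0(\kappa)=1>\varphi_j(\kappa)\quad\text{for }j\ne0 .
\end{equation}
Assume also that, under $F_0$, the law of $\log a$ is not concentrated on any $h\Z$. Let $R^0$ be the perpetuity with i.i.d.\ coefficients of law $F_0$. By Goldie's theorem \cite[Thm.~4.1]{Gol},
\begin{equation}\label{goldie}
\lim_{t\to\infty}t^\kappa\,\P[\pm R^0>t]=C^\pm\in[0,\infty),
\end{equation}
and $C^++C^->0$ unless the maps $x\mapsto ax+b$ have a common fixed point $F_0$-a.s.

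\begin{Theorem}\label{thm:exact}
In this setting put $\sfm=\varphi_0'(\kappa)>0$ and $Z_n=\E\Pi_n^\kappa$. If the sequence $(Z_n)$ is regularly varying, then
$$\lim_{t\to\infty}\frac{t^\kappa\,\P[\pm R>t]}{Z_{\lfloor(\log t)/\sfm\rfloor}}=C^\pm .$$
\end{Theorem}

\begin{Rem}
Let $\cS=\{0,1\}$, and let $\xi_n=1$ exactly at the epochs of a stationary renewal process whose gaps $G_1,G_2,\dots$ satisfy $\P[G_1>n]\sim n^{-1-\beta}$ with $\beta>0$. The first positive epoch $G_0$ satisfies $\P[G_0>n]\sim cn^{-\beta}$. With $q=\varphi_1(\kappa)$,
$$Z_n=(1-q)\sum_{k\ge0}q^k\,\P[G_0+\dots+G_k>n]\sim\P[G_0>n]$$
by dominated convergence, since the $k$-th probability is asymptotic to $\P[G_0>n]$ and is $O((k+1)^{1+\beta}n^{-\beta})$. Thus $\P[R>t]\sim c't^{-\kappa}(\log t)^{-\beta}$ with $c'>0$ if $C^+>0$. So regular variation cannot be strengthened to a Pareto tail in Theorem \ref{thm:rec}, even for stationary ergodic environments with two states.
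\end{Rem}

\section{Prerequisites}

Throughout the proofs, $c$ and $C$ denote positive constants whose values may change.

\subsection{Almost invariance under shifts}

\begin{Lemma}\label{lem:flip}
Let $\cM$ be a weakly compact set of nonlattice laws, $h\in\R$ and $\delta>0$. There are $c,C>0$ with the following property. Let $S$ be a sum of $m$ independent variables $X_1,\dots,X_m$ with laws in $\cM$. Let $g_0,g_1:\R\to[0,1]$ be Borel functions such that $g_0(u)\le g_1(v)$ whenever $|u-v-h|\le\delta$. Then
$$\E g_0(S)\le(1+\delta)\,\E g_1(S)+Ce^{-cm}.$$
\end{Lemma}

\begin{proof}
If $|h|\le\delta$, then $g_0\le g_1$. So let $|h|>\delta$.

We first form blocks. For $\mu\in\cM$, the differences of points of the support of $\mu$ generate a dense subgroup of $\R$. Hence there is $l\ge1$ such that $\P[|T-T'-h|<\delta]>0$ for independent $T,T'$ with law $\mu^{*l}$. By continuity of convolution and the portmanteau theorem, this probability stays bounded away from zero when $\mu^{*l}$ is replaced by $\mu_1*\dots*\mu_l$ with all $\mu_i$ in some neighborhood of $\mu$. Cover $\cM$ by finitely many such neighborhoods. One of them contains the laws of a fixed proportion of the $X_i$. Thus there are $c_1,p>0$, depending only on $\cM,h,\delta$, and $n\ge c_1m-1$ disjoint blocks of the $X_i$ whose sums $T_1,\dots,T_n$ satisfy
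$$\P[|T_i-T_i'-h|<\delta]\ge p .$$
Here the $T_i'$ are copies of the $T_i$, independent of each other and of the $X_i$.

Next we extract fair coins. Call block $i$ \emph{free} if the unordered pair $\{T_i,T_i'\}$ can be written as $\{u_i,u_i+h_i\}$ with $|h_i-h|<\delta$. Blocks are free independently, each with probability at least $p$. Let $N$ be the number of free blocks. Let $\cH$ be generated by all the unordered pairs, the $T_i$ of the blocks that are not free, and the $X_i$ outside the blocks. Given $\cH$, the sum of each free block is equally likely to be either member of its pair, independently of the others. After relabeling,
$$S=s_0+\sum_{i=1}^Nh_i\epsilon_i,$$
where $s_0$ and the $h_i$ are $\cH$-measurable and the $\epsilon_i\in\{0,1\}$ are conditionally independent fair coins.

Write $\E'$ for expectation given $\cH$. Changing $\epsilon_i$ from $1$ to $0$ changes $S$ to $S-h_i$, so
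$$\E'[\epsilon_ig_0(S)]\le\E'[\epsilon_ig_1(S-h_i)]=\E'[(1-\epsilon_i)g_1(S)].$$
With $L=\sum_i\epsilon_i$, summation gives $\E'[Lg_0(S)]\le\E'[(N-L)g_1(S)]$. Choose $\gamma\in(0,\frac12]$ with $(1+\gamma)/(1-\gamma)\le1+\delta$. By Hoeffding's inequality, $L<(1-\gamma)N/2$ has conditional probability at most $q=e^{-\gamma^2N/2}$. Therefore
$$(1-\gamma)\tfrac N2\big(\E'g_0(S)-q\big)\le(1+\gamma)\tfrac N2\,\E'g_1(S)+Nq .$$
It follows that $\E'g_0(S)\le(1+\delta)\E'g_1(S)+5q$, which is trivially true for $N=0$ as well. Finally, $\E q\le(1-p+pe^{-\gamma^2/2})^n$.
\end{proof}

\subsection{Measure change}

\begin{Lemma}\label{lem:tail}
Let $0<\kappa<\theta$, let $\cM$ be $\theta$-admissible, and let $h\in\R$ and $\delta>0$. There are $c,C>0$ such that, for every sum $S$ of $m$ independent variables with laws in $\cM$, every $s\in[0,\kappa]$ and every $y\in\R$,
$$\P[S>y+h+\delta]\le(1+\delta)e^{\kappa\delta-sh}\,\P[S>y]+Ce^{-cm}e^{-sy}\,\E e^{sS}.$$
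\end{Lemma}

\begin{proof}
Let $\mu_s$ be the normalization of $e^{sx}\mu(\d x)$. The map $(\mu,s)\mapsto\mu_s$ is continuous on $\cM\times[0,\kappa]$ by uniform integrability, since $\kappa<\theta$. Its image is therefore a compact set of nonlattice laws. We apply Lemma \ref{lem:flip} to this set, under the measure $\d\Q=e^{sS}\d\P/\E e^{sS}$, with
$$g_0(u)=e^{-s(u-y-h+\delta)}\1_{\{u>y+h+\delta\}},\qquad g_1(v)=e^{-s(v-y)}\1_{\{v>y\}}.$$
These functions satisfy its hypothesis, and
$$\E_\Q g_0(S)=\frac{e^{s(y+h-\delta)}\,\P[S>y+h+\delta]}{\E e^{sS}},\qquad\E_\Q g_1(S)=\frac{e^{sy}\,\P[S>y]}{\E e^{sS}}.$$
Multiplying the resulting inequality by $e^{-s(y+h-\delta)}\E e^{sS}$ gives the claim.
\end{proof}

The next lemma is the standard lower bound from the G\"artner--Ellis theorem \cite[Sect.~2.3]{DZ}.

\begin{Lemma}\label{lem:GE}
Assume \textsf{(B1)}, and let $\Lambda$ be differentiable at $s\in[\kappa,\theta_0)$. Then $\Lambda'(s)>0$, and for $\gamma\in(0,1)$ and $n=\lfloor(\log t)/\Lambda'(s)\rfloor$,
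$$\P[\|\Pi_n\|>t^{1-\gamma}]\ge t^{-s(1+\gamma)+o(1)}\qquad\text{as }t\to\infty .$$
\end{Lemma}

\begin{proof}
Convexity and \textsf{(B1)} give $\Lambda'(s)>0$ and $\Lambda(s)\ge0$. Let $\d\Q_n=\|\Pi_n\|^s\d\P/\E\|\Pi_n\|^s$. For small $z$ of either sign,
$$n^{-1}\log\E_{\Q_n}\|\Pi_n\|^z\to\Lambda(s+z)-\Lambda(s)=z\Lambda'(s)+o(z).$$
By Markov's inequality, the event $\{t^{1-\gamma}<\|\Pi_n\|\le t^{1+\gamma}\}$ has $\Q_n$-probability tending to $1$. So its $\P$-probability is at least $(1-o(1))\,t^{-s(1+\gamma)}\E\|\Pi_n\|^s$, and $\E\|\Pi_n\|^s\ge e^{-o(n)}$.
\end{proof}

\subsection{Localization in time}

\begin{Lemma}\label{lem:loc}
Let $H_0,H_1,\ldots\ge0$ have finite moments of order $s$ with $\limsup_kk^{-1}\log\E H_k^s\le\Lambda(s)$ for all $s$ near $\kappa>0$, where $\Lambda(\kappa)=0$ and $\Lambda'(\kappa)=\sfm>0$. For $\eps\in(0,1)$ put
$$n_\pm=\lfloor(1\pm\eps)(\log t)/\sfm\rfloor,\qquad\Sigma_-=\sum_{k\le n_-}H_k,\qquad\Sigma_+=\sum_{k\ge n_+}H_k .$$
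Then for some $\rho>0$,
$$\P[\Sigma_-+\Sigma_+>t^{1-\rho}]=O(t^{-\kappa-\rho}),\qquad\E[\Sigma_-^\kappa;\Sigma_->t^{1-\rho}]=O(t^{-\rho}).$$
The constants depend on the $H_k$ only through the bounds on their moments.
\end{Lemma}

\begin{proof}
Choose $s_-<\kappa<s_+$ so close to $\kappa$ that $\Lambda(s_-)<0<\Lambda(s_+)$ and $(1\mp\eps)\Lambda(s_\pm)/\sfm<s_\pm-\kappa$. By \eqref{mink} in the Appendix, there is $\rho_0>0$ with
$$\E\Sigma_-^{s_+}=O(t^{s_+-\kappa-\rho_0}),\qquad\E\Sigma_+^{s_-}=O(t^{s_--\kappa-\rho_0}).$$
Both claims follow from Markov's inequality if $(1+s_+)\rho\le\rho_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ratio}}

That \eqref{rv} implies \eqref{logidx} is classical \cite[Prop.~1.3.6]{BGT}. For the converse, put $f(t)=\P[Y>t]$ and assume that $f(t)=t^{-\kappa+o(1)}$. Taking positive parts preserves \eqref{approx}, so we may assume $Y,Y_m\ge0$. Since $\cM$ is tight and $\theta$-admissible, we may enlarge $K\ge2$ so that
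\begin{equation}\label{K}
K^{-1}\le\int e^{sx}\mu(\d x)\le K\qquad\text{for all }\mu\in\cM,\ s\in[0,\theta].
\end{equation}
Define
$$\rho=\frac{\kappa(\theta-\kappa)}{4\theta},\qquad\eps=\frac{\rho}{3\log K},\qquad m=\lfloor\eps\log t\rfloor .$$
Then $4\rho<\min(\kappa,\theta-\kappa)$ and $K^{3m}\le t^\rho$. Put
$$S=X_{m,1}+\dots+X_{m,m},\qquad W=e^SY_m,\qquad\Omega_t=\{Y_m>\sqrt t\},\qquad W'=W\1_{\Omega_t}.$$
Let $s\in[\kappa-\rho,\kappa)$. Then $\E Y^s<\infty$. The constants in the $O$-terms below may depend on $s$.

\medskip\noindent\textsc{Step 1.} \emph{$W'$ approximates $Y$.} By \eqref{K} and \eqref{approx},
\begin{equation}\label{Ym}
\E Y_m^s\le K^m\,\E W^s\le2^\theta K^m(\E Y^s+K^m)=O(K^{2m}).
\end{equation}
Consequently
$$\E[W^\theta;\Omega_t^c]\le K^m\,t^{(\theta-s)/2}\,\E Y_m^s=O(t^{\rho+(\theta-s)/2}).$$
Together with \eqref{approx}, this gives $\E|Y-W'|^\theta=O(t^{\rho+(\theta-s)/2})$. Since $(\theta+s)/2-\rho\ge\kappa+\rho/2$, Markov's inequality yields
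\begin{equation}\label{close}
\P[|Y-W'|>\gamma t]=O(t^{-\kappa-\rho/2})\qquad\text{for every }\gamma>0 .
\end{equation}

\medskip\noindent\textsc{Step 2.} \emph{The $s$-th moment of $W'$ is bounded in $t$.} By \eqref{Ym}, $\P[\Omega_t]=O(K^{2m}t^{-s/2})$. H\"older's inequality and \eqref{approx} give
$$\E[|Y-W|^s;\Omega_t]\le K^m\,\P[\Omega_t]^{1-s/\theta}=O\big(K^{3m}\,t^{-(s/2)(1-s/\theta)}\big)=O(1),$$
because $(s/2)(1-s/\theta)\ge(\kappa/4)(1-\kappa/\theta)=\rho$. Hence $\E(W')^s=O(1)$.

\medskip\noindent\textsc{Step 3.} \emph{The ratio limit.} Fix $h\in\R$ and $\delta>0$, and let $c,C$ be the constants of Lemma \ref{lem:tail}. They do not depend on $s$, so we can require $s>\kappa-c\eps/2$. On $\Omega_t$, apply the lemma conditionally on $\cG_m$ with $y=\log(t/Y_m)$. Taking expectations,
$$\P[W'>te^{h+\delta}]\le(1+\delta)e^{\kappa\delta-sh}\,\P[W'>t]+Ce^{-cm}\,t^{-s}\,\E(W')^s .$$
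By Step 2, the last term is $O(t^{-s-c\eps})=O(t^{-\kappa-c\eps/2})$. Using \eqref{close} on both sides, we obtain
$$f(te^{h+2\delta})\le(1+\delta)e^{\kappa\delta-sh}f(te^{-\delta})+O(t^{-\kappa-\rho'}),\qquad\rho'=\tfrac12\min(\rho,c\eps).$$
As $f(te^{-\delta})=t^{-\kappa+o(1)}$, the error is $o(f(te^{-\delta}))$. Letting first $t\to\infty$ and then $s\uparrow\kappa$,
$$\limsup_{t\to\infty}\frac{f(te^{h+3\delta})}{f(t)}\le(1+\delta)e^{\kappa\delta-\kappa h}.$$
Replace $h$ by $h-3\delta$ and let $\delta\downarrow0$. This gives $\limsup_tf(te^h)/f(t)\le e^{-\kappa h}$ for every real $h$. The same bound for $-h$ gives $\liminf_tf(te^h)/f(t)\ge e^{-\kappa h}$. \qed

\section{Proof of Theorem \ref{thm:rec}}

Put $H_n=\|\Pi_n\|(1+|B_{n+1}|)$ for $n\ge0$. Let $Y$ be any of the four variables
$$|R|,\qquad\langle u,R\rangle,\qquad\sup_{n\ge0}\langle u,R_n\rangle,\qquad\sup_{n\ge0}\|\Pi_n\| .$$
Each is bounded in modulus by $\sum_nH_n$.

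\medskip\noindent\textsc{Step 1.} \emph{Moments.} Let $w_n$ be either $1$ or $e^{-N_n}$, and let $s>0$ and $r>1$ with $rs<\theta_0$. Conditional independence, \textsf{(B2)} and H\"older's inequality give
$$\E[H_n^sw_n]\le2^{\theta_0}\,\E\big[\|\Pi_n\|^sw_n(1+\beta_{n+1})\big]\le C\big(\E[\|\Pi_n\|^{rs}w_n]\big)^{1/r}.$$
The function $\Lambda$ is convex, hence continuous. Taking $w_n=1$ and $r\downarrow1$, we get
\begin{equation}\label{Hn}
\limsup_{n\to\infty}n^{-1}\log\E H_n^s\le\Lambda(s),\qquad0<s<\theta_0 .
\end{equation}
By \eqref{mink}, $\sum_nH_n$ has finite moments of all orders $s<\kappa$. So the series for $R$ converges absolutely, and
\begin{equation}\label{upper}
\P[Y>t]\le t^{-\kappa+o(1)} .
\end{equation}
The function $s\mapsto\limsup_nn^{-1}\log\E[\|\Pi_n\|^se^{-N_n}]$ is convex and lies between $\Lambda-1$ and $\Lambda$. So it is continuous, and by \textsf{(B3)} it is negative near $\kappa$. Taking $w_n=e^{-N_n}$, we find $\theta\in(\kappa,\theta_0)$ and $q<1$ such that
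\begin{equation}\label{killed}
\E[H_n^\theta e^{-N_n}]\le Cq^n\qquad\text{for all }n\ge0 .
\end{equation}

\medskip\noindent\textsc{Step 2.} \emph{Theorem \ref{thm:ratio} applies to $Y$.} Fix $m\ge1$. Let $\tau_i\le\infty$ be the $i$-th active index, and put $\tau=\tau_m$. These times are $\cG$-measurable. On $\{\tau<\infty\}$, put $X_{m,i}=\log a_{\tau_i}$ for $i\le m$, and define $W$ in the four cases as
$$|R-R_\tau|,\qquad\langle u,R-R_\tau\rangle,\qquad\sup_{n\ge\tau}\langle u,R_n-R_\tau\rangle,\qquad\sup_{n\ge\tau}\|\Pi_n\| .$$
On $\{\tau=\infty\}$, put $W=0$. There we let the $X_{m,i}$ be auxiliary i.i.d.\ variables with a law from $\cM$, independent of everything else.

Let $\cG_m$ be generated by $\cG$, the $a_k$ with $k\le\tau$ and $k$ not active, and the $(a_k,B_k)$ with $k>\tau$. Given $\cG_m$, the $X_{m,i}$ are independent with laws in $\cM$. For $n\ge\tau$, the vector $B_{n+1}$ is $\cG_m$-measurable, and $\Pi_n$ equals $e^{X_{m,1}+\dots+X_{m,m}}$ times a $\cG_m$-measurable matrix. By homogeneity, $W=e^{X_{m,1}+\dots+X_{m,m}}Y_m$ with a $\cG_m$-measurable $Y_m$.

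In each of the four cases, and whether or not $\tau$ is finite,
$$|Y-W|\le\sum_{n<\tau}H_n=\sum_{n\ge0}H_n\1_{\{N_n<m\}} .$$
By \eqref{killed}, the $n$-th term on the right has $\theta$-th moment at most $Ce^mq^n$. So \eqref{mink} gives $\E|Y-W|^\theta\le Ce^m$, which implies \eqref{approx}. Hence $Y\in RV(\kappa)$ if and only if $Y$ has logarithmic index $\kappa$.

This proves (b). In view of \eqref{upper}, parts (a) and (c) now only require the lower bound $\P[Y>t]\ge t^{-\kappa+o(1)}$.

\medskip\noindent\textsc{Step 3.} \emph{Proof of (a).} Being convex, $\Lambda$ is differentiable at points $s>\kappa$ arbitrarily close to $\kappa$. Fix such an $s$ and $\gamma\in(0,\frac12)$, and let $n$ be as in Lemma \ref{lem:GE}. Letting $\gamma\downarrow0$ and $s\downarrow\kappa$ in that lemma gives the lower bound for $\sup_n\|\Pi_n\|$.

If $R$ is nondegenerate, then $\P[\delta_n\le t^{-\gamma}]$ decays faster than any power of $t$, because $(1/\delta_n)$ is tempered. By \eqref{nd},
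$$\P[|R|\ge t^{1-2\gamma}]\ge t^{-\gamma}\big(\P[\|\Pi_n\|>t^{1-\gamma}]-\P[\delta_n\le t^{-\gamma}]\big)\ge t^{-\gamma-s(1+\gamma)+o(1)} .$$
Again let $\gamma\downarrow0$ and $s\downarrow\kappa$.

\medskip\noindent\textsc{Step 4.} \emph{Proof of (c).} Since $\sup_nR_n\ge R$, it suffices to consider $R$. Put $\sfm=\Lambda'(\kappa)$ and $n=\lfloor(\log t)/\sfm\rfloor$, and fix $\eps\in(0,1)$. By \eqref{Hn}, Lemma \ref{lem:loc} applies; we use its notation. Let $\gamma>0$ be small, with $(1+\kappa)\gamma<\rho$. By Lemma \ref{lem:GE} with $s=\kappa$, the event
$$\Omega_t=\{\Pi_n>t^{1-\gamma},\ \Sigma_-+\Sigma_+\le t^{1-\rho}\}$$
has probability at least $t^{-\kappa(1+\gamma)+o(1)}$.

This event is determined by the $A_k$ and by those $B_{k+1}$ with $k\le n_-$ or $k\ge n_+$. Given these variables and $\cG$, the remaining $B_{k+1}$ are all at least $b$ with probability at least $b^{\,n_+-n_-}$. For large $t$ we have $n_-<n<n_+$, so in that case $R\ge bt^{1-\gamma}-t^{1-\rho}\ge t^{1-2\gamma}$ on $\Omega_t$. Hence
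$$\P[R\ge t^{1-2\gamma}]\ge t^{-\kappa(1+\gamma)-2\eps\log(1/b)/\sfm+o(1)} .$$
Let $\gamma\downarrow0$ and then $\eps\downarrow0$. \qed

\section{Proof of Theorem \ref{thm:exact}}

Put $\varphi=\max_j\varphi_j$. By \eqref{worst} and convexity, $\varphi<1$ on $(0,\kappa)$ and $\varphi=\varphi_0$ near $\kappa$. With $H_k=\Pi_k(1+|B_{k+1}|)$ we have
\begin{equation}\label{unifmom}
\E[H_k^s\,|\,\xi]\le C\varphi(s)^k,\qquad0<s\le\theta_0 .
\end{equation}
In particular, $R$ converges absolutely. By symmetry it suffices to treat the right tail.

\medskip\noindent\textsc{Step 1.} \emph{A bound uniform in the environment.} We claim that there is a constant $K$ such that, for every deterministic sequence $\xi$,
\begin{equation}\label{unif}
\P[|R|>x]\le Kx^{-\kappa}\qquad\text{for all }x>0 .
\end{equation}
The process $(\Pi_k^\kappa)$ is a supermartingale, so $\P[\sup_k\Pi_k>v]\le v^{-\kappa}$ for $v>0$. Let $L=\sum_{k\ge0}|B_{k+1}|\1_{\{\Pi_k>1/e\}}$. Its $k$-th term has $\theta_0$-th moment at most $C\varphi(\kappa/2)^k$. By \eqref{mink}, $\E L^{\theta_0}\le C$ uniformly in $\xi$.

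For $i\ge1$ let
$$L_i=\sum_{k\ge0}|B_{k+1}|\,\1_{\{xe^{-i}<\Pi_k\le xe^{1-i}\}} .$$
The first time $\sigma$ at which $\Pi_k$ lies in $(xe^{-i},xe^{1-i}]$ is finite with probability at most $x^{-\kappa}e^{\kappa i}$. At each visit $k\ge\sigma$ to this interval, $\Pi_k/\Pi_\sigma>1/e$. Applying the bound for $L$ to the environment shifted by $\sigma$ gives $\E L_i^{\theta_0}\le Cx^{-\kappa}e^{\kappa i}$.

On $\{\sup_k\Pi_k\le x\}$ we have $|R|\le x\sum_ie^{1-i}L_i$. Since $\sum_i(2i^2)^{-1}<1$,
$$\P[|R|>x]\le x^{-\kappa}+\sum_{i\ge1}\P\Big[L_i>\frac{e^{i-1}}{2i^2}\Big]\le x^{-\kappa}\Big(1+C\sum_{i\ge1}i^{2\theta_0}e^{(\kappa-\theta_0)i}\Big).$$
This proves \eqref{unif}.

\medskip\noindent\textsc{Step 2.} \emph{Comparison with regime $0$.} Fix $\eps\in(0,1)$. By \eqref{unifmom}, Lemma \ref{lem:loc} applies with $\Lambda=\log\varphi_0$, uniformly over all environments. We use its notation, write $n=n_-$, and put
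$$\Omega_t=\{\xi_k=0\text{ for all }n<k\le n_+\}.$$
On $\Omega_t$, build a copy of $R^0$ from the pairs $(A_k,B_k)$ with $n<k\le n_+$, followed by fresh independent pairs of law $F_0$. Given $\xi$, it is independent of $\Pi_n$. Apply Lemma \ref{lem:loc} to the original sequence and to the sequence continued by the fresh pairs. This gives
$$\P\big[|R-\Pi_nR^0|>2t^{1-\rho};\,\Omega_t\big]=O(t^{-\kappa-\rho}).$$
Now condition on $(\xi,\Pi_n)$. Where $\Pi_n\le t^{1-\rho}$, we use \eqref{goldie}. Where $\Pi_n>t^{1-\rho}$, we use \eqref{unif} for $R^0$ and the second estimate of Lemma \ref{lem:loc}, noting that $\Pi_n\le\Sigma_-$. The result is
\begin{equation}\label{on}
t^\kappa\,\P[R>t;\Omega_t]=(C^++o(1))\,\E[\Pi_n^\kappa;\Omega_t]+O(t^{-\rho}).
\end{equation}
On the complement, use $|R_n|\le\Sigma_-$ and apply \eqref{unif} to $(R-R_n)/\Pi_n$. This gives
\begin{equation}\label{off}
t^\kappa\,\P[R>t;\Omega_t^c]\le2^\kappa K\,\E[\Pi_n^\kappa;\Omega_t^c]+O(t^{-\rho}).
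\end{equation}

\medskip\noindent\textsc{Step 3.} \emph{Conclusion.} Choose $q<1$ with $\varphi_j(\kappa)\le q$ for all $j\ne0$. Conditioning on $\xi$ gives $Z_{n_+}\le\E[\Pi_n^\kappa;\Omega_t]+q\,\E[\Pi_n^\kappa;\Omega_t^c]$, that is,
$$\E[\Pi_n^\kappa;\Omega_t^c]\le\frac{Z_{n_-}-Z_{n_+}}{1-q}.$$
Let $-\beta$ be the index of $(Z_n)$, and put $Z(t)=Z_{\lfloor(\log t)/\sfm\rfloor}$. Then $Z_{n_\pm}/Z(t)\to(1\pm\eps)^{-\beta}$ and $t^{-\rho}=o(Z(t))$. Add \eqref{on} and \eqref{off} and divide by $Z(t)$. All limit points of $t^\kappa\P[R>t]/Z(t)$ then lie within $O(\eps)$ of $C^+$. Let $\eps\downarrow0$. \qed

\section{Proof of Theorem \ref{thm:gou}}\label{sec:gou}

Let $\cG$ be generated by the environment, and decrease $\theta_0$ so that $\kappa<\theta_0\le p/2$. Write $\zeta'=\zeta-\zeta^\circ$ and $I_n=(-n,-n+1]$, and put
$$a_n=e^{\zeta'_{-n}-\zeta'_{-n+1}},\qquad M_n=e^{\zeta^\circ_{-n}-\zeta^\circ_{-n+1}},\qquad B_n=a_nM_n\int_{I_n}e^{\zeta_{s-}-\zeta_{-n}}\,\d\eta_s .$$
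Given $\cG$, the pairs $(a_n,B_n)$ are independent. Moreover $\Pi_n=e^{\zeta_{-n}}$, and $R_n$ is the expression under the limit in \eqref{V0}. It therefore suffices to verify the hypotheses of Theorem \ref{thm:rec} and the nondegeneracy of $R=V_0$.

Let $\Theta_n$ be the supremum of $|\zeta'_s-\zeta'_{-n}|$ over $s\in I_n$. Given $\cG$, it is stochastically smaller than $\Theta=\sum_j\sup_{0\le s\le1}|\zeta^{(j)}_s|$. By \textsf{(A2)} and \cite[Thm.~25.18]{Sat}, $\E e^{p\Theta}<\infty$.

\medskip\noindent\emph{Conditions \textsf{(B1)} and \textsf{(B2)}.} The first follows from \textsf{(A1)}, the individual moments being finite by \textsf{(A2)}. For the second, both $A_n=a_nM_n$ and the integrand in $B_n$ are bounded by $e^{\omega_n+\Theta_n}$. We bound the integral against $\eta^\circ$ pathwise, and the integrals against the $\eta^{(j)}$ by \eqref{kunita}, conditionally on $\cG$. The Cauchy--Schwarz inequality then gives
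$$\E[|B_n|^{p/2}\,|\,\cG]\le Ce^{p\omega_n}(1+v_n)^{p/2}.$$
The right side is tempered by \textsf{(A2)}.

\medskip\noindent\emph{Condition \textsf{(B3)}.} Let $t_j$ be the time $J$ spends in regime $j$ during $I_n$. Given $\cG$, the variable $\log a_n$ has the law of $-\sum_j\zeta^{(j)}_{t_j}$. Fix $\gamma\in(0,1)$, and call $n$ active if $\sum_{j\in\cS_0}t_j\ge\gamma$. The vectors $(t_j)$ with this property form a compact set. The corresponding laws depend continuously on $(t_j)$, are nonlattice, and have bounded exponential moments of order $\theta_0$. So they form a $\theta_0$-admissible set. Since $O_n\le N_n+\gamma n$,
$$\E[\Pi_n^\kappa e^{-N_n}]\le e^{\gamma n}\,\E e^{\kappa\zeta_{-n}-O_n}.$$
Hence \textsf{(A3)} implies \textsf{(B3)} if $\gamma$ is small.

\medskip\noindent\emph{Nondegeneracy.} Choose, $\cG$-measurably, a regime $j$ in which $J$ spends time at least $1/|\cS|$ during $I=I_{n+1}$. The contribution of $I$ to $V_0$ is $\Pi_n\int_Iw_s\,\d\eta_s$, where $w_s=e^{\zeta_{s-}-\zeta_{-n}}$. On the event $\Omega_n=\{\Theta_{n+1}\le c_0\}$ we have $w_s\ge w:=e^{-\omega_{n+1}-2c_0}$ for all $s\in I$. Given $(\cG,\Pi_n)$, this event has probability at least $\P[\Theta\le c_0]$.

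In case (i) of \textsf{(A4)}, choose $b>0$ with $\P[\eta^{(i)}_{1/|\cS|}\ge b]\ge b$ for all $i\in\cS$. Then choose $c_0$ with $\P[\Theta>c_0]\le b/2$. All contributions to $V_0$ are nonnegative. So $V_0\ge bw\Pi_n$ with probability at least $b/2$ given $(\cG,\Pi_n)$.

In case (ii), choose $c_0$ with $\P[\Theta\le c_0]\ge\frac12$. Condition on everything except the increments of $\chi^{(j)}$ on $I$, and suppose that $\Omega_n$ occurs. Then $V_0/\Pi_n$ is a constant plus
$$X=\int_Iw_s\1_{\{J_{s-}=j\}}\,\d\chi^{(j)}_s ,$$
and the integrand is deterministic. If $\chi^{(j)}$ has a Brownian part, then $X$ has an independent normal summand with standard deviation at least $cw$. Otherwise $\chi^{(j)}$ has an independent compound Poisson part with some rate $\lambda>0$, whose jumps have one sign and modulus at least $c$. The corresponding summand of $X$ vanishes with probability at least $e^{-\lambda}$, and has modulus at least $cw$ with probability at least $1-e^{-\lambda/|\cS|}$. Adding an independent variable does not increase the concentration function. So in both situations there is $b>0$, depending only on the L\'evy processes, such that $X$ avoids any given interval of length $2bw$ with probability at least $b$. Thus $|V_0|\ge bw\Pi_n$ with probability at least $b/2$ given $(\cG,\Pi_n)$.

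In both cases \eqref{nd} holds with $\delta_n=bw/2$, and $(1/\delta_n)$ is tempered by \textsf{(A2)}. Parts (a) and (b) of Theorem \ref{thm:rec} complete the proof. \qed

\section*{Appendix. Two moment inequalities}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

Let $H_0,H_1,\ldots$ be nonnegative random variables, $s>0$ and $\alpha=1/\max(s,1)$. Subadditivity for $s\le1$ and Minkowski's inequality for $s>1$ give
\begin{equation}\label{mink}
\Big(\E\Big(\sum_kH_k\Big)^s\Big)^\alpha\le\sum_k\big(\E H_k^s\big)^\alpha .
\end{equation}
Let $\chi$ be a L\'evy process with $\E|\chi_1|^p<\infty$ for some $p\ge2$. There is a constant $C$, depending only on $p$ and the law of $\chi$, such that every predictable process $f$ satisfies
\begin{equation}\label{kunita}
\E\Big|\int_{(0,1]}f_s\,\d\chi_s\Big|^p\le C\int_0^1\E|f_s|^p\,\d s ;
\end{equation}
see \cite[Ch.~V, Thm.~66]{Pro}.

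\begin{thebibliography}{99}
\bibitem{AB} G. Alsmeyer and A. Behme (2026). Tail behavior of Markov-modulated generalized Ornstein--Uhlenbeck processes. arXiv:2601.09314.
\bibitem{BS} A. Behme and A. Sideris (2022). Markov-modulated generalized Ornstein--Uhlenbeck processes and an application in risk theory. \emph{Bernoulli} 28.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge Univ. Press.
\bibitem{CE} K. L. Chung and P. Erd\H os (1951). Probability limit theorems assuming only the first moment I. \emph{Mem. Amer. Math. Soc.} 6.
\bibitem{Col} J. F. Collamore (2009). Random recurrence equations and ruin in a Markov-dependent stochastic economic environment. \emph{Ann. Appl. Probab.} 19.
\bibitem{Deb} K. D\k{e}bicki (2002). Ruin probability for Gaussian integrated processes. \emph{Stochastic Process. Appl.} 98.
\bibitem{DZ} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
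\bibitem{Geo} H.-O. Georgii (2011). \emph{Gibbs Measures and Phase Transitions}, 2nd ed. De Gruyter.
\bibitem{GW} P. W. Glynn and W. Whitt (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. \emph{J. Appl. Probab.} 31A.
\bibitem{Gol} C. M. Goldie (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1.
\bibitem{Kes} H. Kesten (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131.
\bibitem{Kev1} P. Kevei (2016). A note on the Kesten--Grincevi\v cius--Goldie theorem. \emph{Electron. Commun. Probab.} 21.
\bibitem{Kev2} P. Kevei (2017). Implicit renewal theory in the arithmetic case. \emph{J. Appl. Probab.} 54.
\bibitem{KO} J. F. C. Kingman and S. Orey (1964). Ratio limit theorems for Markov chains. \emph{Proc. Amer. Math. Soc.} 15.
\bibitem{LM} A. Lindner and R. Maller (2005). L\'evy integrals and the stationarity of generalised Ornstein--Uhlenbeck processes. \emph{Stochastic Process. Appl.} 115.
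\bibitem{Min} J. Mineka (1973). A criterion for tail events for sums of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 25.
\bibitem{Nev} J. Neveu (1963). Sur le th\'eor\`eme ergodique de Chung--Erd\H os. \emph{C. R. Acad. Sci. Paris} 257.
\bibitem{Nyr} H. Nyrhinen (1999). On the ruin probabilities in a general economic environment. \emph{Stochastic Process. Appl.} 83.
\bibitem{Pro} P. Protter (2005). \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer.
\bibitem{Roi} A. Roitershtein (2007). One-dimensional linear recursions with Markov-dependent coefficients. \emph{Ann. Appl. Probab.} 17.
\bibitem{Sap} B. de Saporta (2005). Tail of the stationary solution of the stochastic equation $Y_{n+1}=a_nY_n+b_n$ with Markovian coefficients. \emph{Stochastic Process. Appl.} 115.
\bibitem{SY} B. de Saporta and J.-F. Yao (2005). Tail of a linear diffusion with Markov switching. \emph{Ann. Appl. Probab.} 15.
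\bibitem{Sat} K. Sato (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press.
\bibitem{Sto} C. Stone (1966). Ratio limit theorems for random walks on groups. \emph{Trans. Amer. Math. Soc.} 125.
\end{thebibliography}

\end{document}
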